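\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\rcover}{\textsc{RegularCover}}

\title{Tight Bounds for Testing Regular Covers by Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ \emph{regularly covers} a graph $H$ if $H$ is isomorphic to the quotient of $G$ by a semiregular group of automorphisms. Fiala, Klav\'ik, Kratochv\'il and Nedela showed that for planar $G$ this can be decided in time $O^*(2^{m/2})$, where $m$ is the number of edges of $H$. They asked whether polynomial time is possible, and left open whether the problem is \NP-hard even for arbitrary graphs.

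We settle the planar case. It can be solved in time $O^*(2^{O(m/\log m)})$, and also in time $O^*(2^{\Delta/2})$, where $\Delta$ is the maximum degree. It is \NP-complete, and under the Exponential Time Hypothesis both exponents are optimal up to a constant factor, already for 2-fold covers of series-parallel graphs. For arbitrary graphs, we prove that testing $k$-fold regular covers is \NP-complete for each $k\ge2$, while for each fixed $H$ the problem is solvable in quasipolynomial time.
\end{abstract}

\noindent{\bf Key words.} regular graph covers, planar graphs, \NP-completeness, subexponential algorithm, Exponential Time Hypothesis

\section{Introduction}

A \emph{covering projection} maps a large graph $G$ onto a small graph $H$ so that the edges around each vertex are mapped bijectively. The most symmetric projections are the \emph{regular} ones, which collapse the orbits of a group acting on $G$ without fixed vertices. They are the basic construction of topological graph theory~\cite{gt}. Deciding whether one exists contains graph isomorphism (when $|G|=|H|$) and is closely tied to the recognition of Cayley graphs (when $|H|=1$).

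\subsection{Regular Covering Testing}

We study the following problem.
\begin{center}
\fbox{\begin{tabular}{rl}
{\bf Problem:}&\rcover\\
{\bf Input:}&Connected graphs $G$ and $H$.\\
{\bf Question:}&Is $H\cong G/\Gamma$ for some semiregular $\Gamma\le\Aut(G)$?
\end{tabular}}
\end{center}
Throughout, $m$ is the number of edges of $H$, $\Delta$ is its maximum degree, and $n$ is the size of the input. The notation $O^*$ hides factors polynomial in $n$. Logarithms are binary.

Fiala, Klav\'ik, Kratochv\'il and Nedela~\cite{fkkn14,fkkn16} solved \rcover{} for planar $G$ in time $O^*(2^{m/2})$. To our knowledge, this bound has not been improved, and no \NP-hardness result for \rcover{} was known for any class of graphs. They asked for the complexity of the general problem and for a polynomial algorithm in the planar case~\cite[Section~7]{fkkn16}. Our main result improves their bound, shows that the improvement is optimal, and answers both questions. A graph is \emph{series-parallel} if it has no $K_4$ minor, and ETH is the Exponential Time Hypothesis.

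\begin{theorem}\label{thm:main}
For planar graphs $G$, the following hold.
\begin{enumerate}
\item[(a)] \rcover{} can be solved in time $O^*(2^{O(m/\log m)})$, and also in time $O^*(2^{\Delta/2})$.
\item[(b)] \rcover{} is \NP-complete. Unless ETH fails, it can be solved neither in time $O^*(2^{o(m/\log m)})$ nor in time $O^*(2^{o(\Delta)})$. This holds even if $G$ and $H$ are simple series-parallel graphs with $|G|=2|H|$.
\end{enumerate}
\end{theorem}

Let $k$-\textsc{FoldRegularCover} be \rcover{} restricted to $|G|=k|H|$, and let $k$-\textsc{FoldCover} be the same problem for arbitrary covering projections. The complexity of the former for all $k\ge2$, and of the latter for $k=2$, was left open in~\cite{fkkn16}.

\begin{theorem}\label{thm:fold}
For every fixed $k\ge2$, the problems $k$-\textsc{FoldRegularCover} and $k$-\textsc{FoldCover} are \NP-complete for simple graphs, and the two lower bounds of Theorem~\ref{thm:main}(b) hold for them. If $k$ is even, this remains true when $G$ and $H$ are series-parallel.
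\end{theorem}

For planar $G$ and odd $k$, regular covers can be tested in polynomial time~\cite[Corollary~1.4]{fkkn16}. So the planar problem is classified for every $k$.

Abello, Fellows and Stillwell~\cite{afs} asked whether \rcover{} is \NP-hard for some \emph{fixed} graph $H$. The algorithm of~\cite{fkkn16} gives a negative answer for planar $G$. We remove the planarity assumption, at the price of quasipolynomial time.

\begin{theorem}\label{thm:fixed}
For arbitrary graphs with $|G|=k|H|$, \rcover{} can be solved in time $k^m\cdot2^{(\log n)^{O(1)}}$. For every fixed $H$, it can be solved in time $2^{O(\log^3n)}$. Hence no fixed $H$ makes the problem \NP-hard, unless all of \NP{} is solvable in quasipolynomial time.
\end{theorem}

\subsection{Related Computational Problems}

\heading{General Covers.} Bodlaender~\cite{bod} proved that testing arbitrary covers is \NP-complete. Chaplick et al.~\cite{cfhpt} obtained hardness for 3-fold covers with $G$ of pathwidth at most five, and Bulteau et al.~\cite{bdkop} for 3-fold covers of bounded tree-depth. These reductions use covers that need not be regular. Theorem~\ref{thm:fold} lowers both the fold and the treewidth to two. The treewidth cannot be lowered further, since a tree covers no connected simple graph other than itself.

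\heading{Existence of Quotients.} Lubiw~\cite{lubiw} proved that it is \NP-complete to decide whether a graph has a fixed-point free involution. As explained in~\cite{fkkn16}, her reduction does not apply to \rcover{}, because the quotient reveals the satisfying assignment.

\heading{The IV-Matching Problem.} The exponential step of~\cite{fkkn16} reduces to a matching problem called IV-\textsc{Matching}. Folwarczn\'y and Knop~\cite{fk} proved it \NP-complete. Their result does not give hardness of \rcover{}, since it was not known whether hard instances arise from graphs.

\subsection{Overview of the Proofs}

Suppose that an involution swaps the two vertices of a 2-cut. A piece attached to the cut is either folded in half or swapped with another piece. Choosing between these options is the only source of difficulty for planar graphs.

Our algorithm follows the plan of~\cite{fkkn16,fkkn18}: we enumerate group actions on a central piece of $G$, and match the possible quotients against the blocks of $H$ by dynamic programming. We give a complete proof in a shorter form. The saving comes from treating isomorphic pieces together, since there are few small planar graphs. This counting idea is due to Bodlaender, Nederlof and van der Zanden~\cite{bnz}, who used it to obtain tight $2^{\Theta(n/\log n)}$ bounds for planar subgraph isomorphism.

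Our reduction has two levels of pieces, like the one in~\cite{fk}, and uses binary labels of logarithmic length, as in~\cite{bnz}. Its new ingredient is a ladder that can be folded onto every label. This gadget lets a fixed quotient hide the satisfying assignment.

\heading{Outline.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} describes the quotients of a planar graph, and Section~\ref{sec:algorithm} gives the algorithm. Section~\ref{sec:hardness} proves the lower bounds, and Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed}. Section~\ref{sec:conclusions} lists open problems.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Graphs and Coverings}

As in~\cite{fkkn16}, we allow loops, parallel edges and half-edges. A graph consists of a set $V$ of vertices, a set $D$ of darts, an incidence map $\iota:D\to V$, and an involution $\lambda$ of $D$. The edges are the orbits of $\lambda$, and an orbit of size one is a \emph{half-edge}. We write $|G|=|V|$, and $e(G)$ for the number of edges. The degree of a vertex is its number of darts. A graph is \emph{simple} if it has no loops, parallel edges or half-edges.

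A \emph{covering projection} $G\to H$ maps vertices to vertices and darts to darts, commutes with $\iota$ and $\lambda$, and is bijective on the darts at each vertex. If $H$ is connected, all vertex fibers have the same size, called the \emph{fold}. Degrees are preserved, so we always assume that $G$ also has maximum degree $\Delta$.

A group $\Gamma\le\Aut(G)$ is \emph{semiregular} if only the identity fixes a vertex. The vertices and darts of the \emph{quotient} $G/\Gamma$ are the orbits of $\Gamma$. An action is \emph{free} if no non-identity element fixes a vertex or maps an edge to itself. If $G/\Gamma$ is simple and $\Gamma$ is semiregular, then the action is free. The problem \rcover{} is in \NP: a certificate lists the elements of $\Gamma$ and an isomorphism $G/\Gamma\to H$.

\subsection{Colors and Arcs}

A \emph{colored graph} is a simple graph with vertex colors from $\{1,\dots,6\}$. Maps between colored graphs must preserve colors. Two colors, \emph{tail} and \emph{head}, are reserved for the following use. An \emph{arc} $x\to y$ is a path $x,t,h,y$, where $t$ and $h$ are new vertices of degree two, colored tail and head. We allow $x=y$, and then call the arc \emph{closed}. Covering projections map arcs onto arcs.

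Let $G^+$ be obtained from a colored graph $G$ by attaching $c$ leaves to each vertex of color $c$ and then forgetting the colors.

\begin{lemma}\label{lem:colors}
Let $G$ and $H$ be connected colored graphs, each with an edge. Then $G$ (regularly) covers $H$ if and only if $G^+$ (regularly) covers $H^+$.
\end{lemma}

\begin{proof}
The new leaves are the only vertices of degree one. So projections and automorphisms of the enlarged graphs restrict to color-preserving maps of the original ones. Conversely, number the leaves at each vertex, and extend color-preserving maps by preserving these numbers. In both directions, semiregular groups remain semiregular and $G^+/\Gamma\cong(G/\Gamma)^+$.
\end{proof}

\begin{lemma}\label{lem:simple}
An instance of \rcover{} can be transformed in polynomial time into an equivalent instance with simple graphs. The transformation preserves planarity of $G$, multiplies $m$ by at most a constant, and adds at most a constant to $\Delta$.
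\end{lemma}

\begin{proof}
Graphs without edges are trivial. Otherwise, form a colored graph $G^\circ$ from the set $V\cup D$, with one color for $V$ and another for $D$. Join each dart $d$ to $\iota(d)$ by an edge, and add the arc $d\to\lambda(d)$. This preserves planarity. Isomorphisms of graphs correspond bijectively to isomorphisms of their colored versions, semiregularity is preserved, and $G^\circ/\Gamma=(G/\Gamma)^\circ$. Now apply Lemma~\ref{lem:colors} to $G^\circ$ and $H^\circ$.
\end{proof}

\section{Links, Frames and Templates}\label{sec:structure}

In this section and the next, $G$ and $H$ are simple and $G$ is planar. The results of this section are a form of the quotient expansion of~\cite{fkkn18}, adapted to our algorithm.

\subsection{Links and Frames}

A \emph{link} is a simple graph $X$ with an ordered pair of distinct \emph{terminals} $(u,v)$, of one of two kinds:
\begin{itemize}
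\item $X$ is the single edge $uv$; or
\item $u$ and $v$ are non-adjacent, the \emph{interior} $X-\{u,v\}$ is connected and contains a neighbor of each terminal, and $X+uv$ is planar.
\end{itemize}
Isomorphisms of links preserve the ordered terminals, and $\overline X$ is $X$ with the terminals exchanged.

The \emph{loop-quotient} of $X$ is obtained by identifying $u$ with $v$. A \emph{half-quotient} of $X$ is a graph $X/\langle\tau\rangle$, where $\tau$ is an involution that swaps $u$ and $v$ and acts freely. Both are rooted at the image of the terminals. A single edge has no half-quotient. The links $X$ and $\overline X$ have the same quotients.

Let $W$ be a non-empty set of vertices of a connected graph $X$. A \emph{bridge} of $W$ is either an edge with both ends in $W$, or a component of $X-W$ together with its edges to $W$ and their ends. Its \emph{attachments} are its vertices in $W$. A \emph{frame} of $X$ is a simple graph $T$ on such a set $W$ satisfying:
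\begin{itemize}
\item[(F1)] $T$ is $K_1$, $K_2$, a cycle, or a 3-connected planar graph.
\item[(F2)] Each bridge has one or two attachments. If it has two, they are adjacent in $T$, and the bridge is a link with these terminals.
\end{itemize}
The frame is \emph{invariant} under an automorphism of $X$ if that automorphism restricts to an automorphism of $T$.

We use Tutte's decomposition~\cite{tutte66,ht}. Every 2-connected graph has an automorphism-invariant tree-decomposition, computable in polynomial time, with the following properties. Adjacent bags share exactly two vertices, which form a 2-cut. Each \emph{torso} (a bag with its shared pairs made adjacent) is $K_2$, a cycle or a 3-connected graph, and is a minor of the whole graph.

\begin{lemma}\label{lem:frames}
In polynomial time, one can compute:
\begin{enumerate}
\item[(a)] a frame of $G$ invariant under $\Aut(G)$;
\item[(b)] for a link $X$ other than an edge, a frame with at least three vertices that contains the edge $uv$ and is invariant under all automorphisms of $X$ preserving $\{u,v\}$.
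\end{enumerate}
\end{lemma}

\begin{proof}
(a) The leaves of the block-tree are blocks, so its center is a single node. If the center is an articulation or a block with at most two vertices, we take it as $T$. Otherwise it is a 2-connected block $B$, and we take the center of the Tutte decomposition of $B$. If this is a node, $T$ is its torso. If it is an edge, $T$ is $K_2$ on the shared pair.

Invariance, (F1), and the conditions on attachments are immediate. Let $Y$ be a bridge with attachments $a,b$ that is not an edge. There is an $a$--$b$ path in $B$ avoiding the interior of $Y$, because $T$ is 2-connected or $W$ is a 2-cut of $B$. So $Y+ab$ is a minor of $G$, and $Y$ is a link.

(b) The block $B$ of $X+uv$ containing $uv$ is 2-connected. Since the interior of $X$ is connected, so is $B-\{u,v\}$. Hence $\{u,v\}$ is not a shared pair of the Tutte decomposition of $B$. So exactly one bag contains both $u$ and $v$, and it has at least three vertices. Let $T$ be its torso. The bridges are checked as in (a), inside the planar graph $X+uv$.
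\end{proof}

An edge is \emph{inverted} by a group if some element swaps its ends.

\begin{lemma}\label{lem:sphere}
Let $T$ satisfy (F1). All subgroups of $\Aut(T)$ can be listed in polynomial time. Let $\Gamma\le\Aut(T)$ be semiregular, and let $T'$ be $T$ without the edges inverted by $\Gamma$. Then $T'/\Gamma$ is planar, or it is projective planar and the inverted edges form at most one orbit.
\end{lemma}

\begin{proof}
The graphs $K_1$ and $K_2$ are trivial. Otherwise $T$ has an essentially unique embedding in the sphere, so $\Aut(T)$ has at most $4e(T)$ elements and is computable in polynomial time. We can draw $T$ on the sphere so that $\Aut(T)$ acts by isometries. This is clear for cycles, and is Mani's theorem~\cite{mani} for 3-connected graphs.

We use two facts from the classification of finite subgroups of $O(3)$~\cite{cbg}. First, each is generated by at most three elements, which proves the first claim. Second, the quotient of the sphere by such a group is a sphere, a disk or a projective plane. The last case occurs only for cyclic groups that are generated by a rotary reflection and contain no reflection.

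The group $\Gamma$ acts freely on $T'$, so $T'/\Gamma$ embeds in the quotient surface. Suppose that this surface is the projective plane. The only involution in $\Gamma$ is then either the antipodal map, or a half-turn whose two fixed points are swapped by the generator. An element inverting an edge is an involution, by semiregularity, and it fixes a point of that edge. So there is at most one orbit of inverted edges.
\end{proof}

\subsection{Templates}

A \emph{template} is a graph $R$ in which each vertex carries a multiset of \emph{single links} and a multiset of \emph{double links}. A \emph{realization} is obtained from $R$ by attaching at each vertex:
\begin{itemize}
\item for each of its single links, one half-quotient of that link;
\item for each of its double links, either the loop-quotient or two (possibly different) half-quotients of that link.
\end{itemize}

Let $T$ be a frame of a connected planar graph $X$, with vertex set $W$. For a vertex or edge $S$ of $T$, let $X_S$ be the union of $S$, as a set of vertices, and all bridges whose set of attachments is exactly $S$. A semiregular group $\Gamma\le\Aut(T)$ is \emph{admissible} if for all $S$ and all $g\in\Gamma$ there is an isomorphism $X_S\to X_{gS}$ agreeing with $g$ on $S$. This is checked by planar isomorphism tests.

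The \emph{template of} an admissible group $\Gamma$ is built as follows. Start with the set $W/\Gamma$ of orbits, and choose a representative $S$ of each orbit of vertices and edges of $T$.
\begin{itemize}
\item If $S$ is a vertex or a non-inverted edge, add a copy of $X_S$ to $R$, identifying each vertex of $S$ with its orbit.
\item If $S=ab$ is inverted, view the bridges in $X_S$ as links with terminals $(a,b)$. Choose a maximal collection of disjoint pairs $\{Y,Y'\}$ of bridges with $Y'\cong\overline Y$. At the orbit of $a$, put one double link $Y$ for each pair, and one single link for each unpaired bridge.
\end{itemize}
Since $X$ is simple, a double link is never a single edge.

\begin{lemma}\label{lem:template}
The template of an admissible group $\Gamma$ has the following properties.
\begin{enumerate}
\item[(a)] Up to isomorphisms fixing $W/\Gamma$ pointwise, its realizations are exactly the quotients of $X$ by the free actions of $\Gamma$ that extend the action on $W$.
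\item[(b)] Each vertex carries at most $\Delta(X)/2$ double links.
\item[(c)] $R$ is connected. It is planar, or it is projective planar and $\Gamma$ has at most one orbit of inverted edges in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The graphs $X_S$ cover $X$, share no edges, and meet only in $W$. An extension of the action maps $X_S$ onto $X_{gS}$. Its quotient therefore arises from $W/\Gamma$ by adding $X_S/\Gamma_S$ for each representative $S$, where $\Gamma_S$ is the stabilizer of $S$.

Conversely, suppose that for each representative $S$ we have a free action of $\Gamma_S$ on $X_S$ extending its action on $S$. Choose representatives $g$ of the left cosets of $\Gamma_S$, and isomorphisms $\varphi_g:X_S\to X_{gS}$ agreeing with $g$ on $S$. If $h\in\Gamma$ and $hg=g's$ with $s\in\Gamma_S$, let $h$ act on $X_{gS}$ as $\varphi_{g'}s\varphi_g^{-1}$. This is a free action extending the action on $W$. So the actions of the stabilizers can be chosen independently.

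The stabilizer is trivial unless $S=ab$ is inverted. In that case it acts on $X_S$ by a free involution $\tau$ swapping $a$ and $b$. A bridge preserved by $\tau$ contributes a half-quotient. Two swapped bridges $Y,Y'$ satisfy $Y'\cong\overline Y$ and contribute the loop-quotient of $Y$. Conversely, any choice of disjoint pairs of this kind, together with half-quotients of the remaining bridges, comes from some $\tau$. In particular, every choice allowed by the template does.

It remains to see that the template allows the contribution of every $\tau$. Consider the isomorphism class of a bridge $Y$. If $Y\not\cong\overline Y$, then $Y$ has no half-quotient. So $\tau$ pairs this class perfectly with the class of $\overline Y$, and then so does every maximal pairing. If $Y\cong\overline Y$ and the class has $\mu$ members, then $\tau$ swaps at most $\lfloor\mu/2\rfloor$ pairs of them. The template has $\lfloor\mu/2\rfloor$ double links and $\mu\bmod2$ single links from this class. In both cases it allows the same contribution.

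(b) Each orbit of inverted edges that puts links at the orbit of $a$ contains an edge incident with $a$. By admissibility, we may use this edge to count the double links. Each double link then accounts for two bridges, and thus for at least two edges of $X$ at $a$.

(c) A path of $X$ between vertices of $W$ splits into paths inside bridges. Those at inverted edges have both ends in one orbit, and the others project into $R$. Hence $R$ is connected.

Take an embedding of $T'/\Gamma$ given by Lemma~\ref{lem:sphere}. If $S$ is an edge, then $X_S$ is a parallel composition of links, so it can be drawn in a thin strip along the image of $S$. If $S$ is a vertex, then $X_S$ is planar and can be drawn next to its image. So $R$ embeds in the same surface.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

\subsection{Counting the Choices}

Let $c$ be a sufficiently large constant, and put $f=\min\{2^{\Delta/2},2^{cm/\log m}\}$. We may assume $m\ge2$.

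\begin{lemma}\label{lem:count}
Consider a multiset of at most $\Delta/2$ links with at most $m$ edges in total. If its isomorphism classes have sizes $\pi_1,\dots,\pi_t$, then $\prod_i(\pi_i+1)\le f$.
\end{lemma}

\begin{proof}
The first bound follows from $\pi_i+1\le2^{\pi_i}$. For the second, a link $X$ with $s$ edges is determined by a plane embedding of $X+uv$ rooted at the edge $uv$. By Tutte's formula~\cite{tutte63}, there are at most $12^{s+1}$ rooted planar maps with $s+1$ edges.

Call a link small if it has at most $\frac18\log m$ edges. There are $O(\sqrt m)$ classes of small links, and each contributes a factor of at most $m+1$. The multiset contains at most $8m/\log m$ other links, which contribute at most $2^{8m/\log m}$. The product is therefore at most $2^{8m/\log m+O(\sqrt m\log m)}$.
\end{proof}

\subsection{Testing Templates}

We use two known polynomial-time algorithms.
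\begin{itemize}
\item Given planar graphs $B,C$ and a list of vertices of $C$ for each vertex of $B$, one can decide whether some isomorphism $B\to C$ sends every vertex into its list~\cite{kkz}.
\item Projective planar graphs can be recognized~\cite{mohar} and tested for isomorphism~\cite{lich}. A root can be marked by attaching many leaves to it.
\end{itemize}

Let $K$ be a connected rooted graph. The \emph{top} of a block is its vertex nearest to the root. For a block $C$, let $K[C]$ be the union of $C$ and all blocks below it, rooted at the top of $C$. For a vertex $y$, let $K[y]$ consist of $y$ and all $K[C]$ with top $y$, rooted at $y$. These graphs $K[C]$ are the \emph{branches} of $K[y]$, and they correspond to the components of $K[y]-y$. Two rooted graphs are isomorphic exactly when their branches can be matched into isomorphic pairs.

\begin{lemma}\label{lem:test}
Let a template of an admissible group be given, with at most $\Delta/2$ double links at each vertex and with a root $x_0$. Assume that $R$ is planar, or that all links are at $x_0$. Let $K$ be a simple connected graph with root $y_0$ and at most $m$ edges. Suppose we know, for each link $Y$ of the template and each block $C$ of $K$, whether $K[C]$ is a half-quotient of $Y$. Then we can decide in time $O^*(f)$ whether some realization is isomorphic to $K$ as a rooted graph.
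\end{lemma}

\begin{proof}
If $R$ is not simple, we reject. A double link $Y$ adds exactly $e(Y)$ edges to every realization. So we also reject if the double links have more than $m$ edges in total.

For vertices $x$ of $R$ and $y$ of $K$, write $x\sim y$ if the template restricted to $R[x]$ has a realization isomorphic to $K[y]$. For blocks $B$ of $R$ and $C$ of $K$, write $B\sim C$ if the template restricted to $R[B]$, without the links at the top of $B$, has a realization isomorphic to $K[C]$. We compute both relations from the leaves of the block-tree of $R$ upwards. The answer is whether $x_0\sim y_0$.

\emph{Blocks.} In each realization of $R[B]$, the only block containing the root is $B$. The graph hanging at any other vertex $x$ of $B$ is a realization of $R[x]$, and these can be chosen independently. So $B\sim C$ if and only if some isomorphism $B\to C$ maps top to top and maps each other vertex $x$ to a vertex $y$ with $x\sim y$.

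If $R$ is planar, this is a planar list isomorphism test (with a negative answer when $C$ is not planar). If $R$ is not planar, we only need the blocks $B$ with top $x_0$. For them, the restricted template has no links, and we test the projective planar graph $R[B]$ for rooted isomorphism with $K[C]$.

\emph{Vertices.} Let the double links at $x$ form isomorphism classes of sizes $\pi_1,\dots,\pi_t$. For each $i$, choose the number $j_i\in\{0,\dots,\pi_i\}$ of those realized by loop-quotients. By Lemma~\ref{lem:count}, there are at most $f$ choices. For one choice, list the following items:
\begin{itemize}
\item the blocks of $R$ with top $x$;
\item the chosen loop-quotients;
\item the single links at $x$, and two copies of each remaining double link.
\end{itemize}
Each item yields exactly one branch at $x$, because the interior of a link is connected.

Join an item to a block $C$ with top $y$ if it can yield $K[C]$. For a block $B$, this means $B\sim C$. For a loop-quotient, it is a planar isomorphism test. For a link, the answer is known by assumption. The items are realized independently. Thus $x\sim y$ if and only if this bipartite graph has a perfect matching for some choice of $j_1,\dots,j_t$.
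\end{proof}

\subsection{Proof of the Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:simple}, we may assume that $G$ and $H$ are simple. Compute a frame $T$ of $G$ by Lemma~\ref{lem:frames}(a). Let $\mathcal L$ consist of its bridges with two attachments. For each member of $\mathcal L$ other than an edge, compute a frame by Lemma~\ref{lem:frames}(b), and add its bridges with two attachments to $\mathcal L$. Continue recursively. The interiors of the new links are disjoint proper subsets of the interior of their parent. Hence $\mathcal L$ has at most $|G|+e(G)$ members.

We try every vertex $y_0$ as the root of $H$, and perform two steps.

\emph{Step 1.} For each $X\in\mathcal L$, children before parents, and each block $C$ of $H$, we decide whether $H[C]$ is a half-quotient of $X$. If $X$ is an edge, it is not. Otherwise, a free involution of $X$ swapping the terminals $u,v$ restricts to the frame of $X$, where it generates an admissible group. By Lemma~\ref{lem:template}(a), the half-quotients of $X$ are exactly the realizations of the templates of admissible groups of order two that swap $u$ and $v$, rooted at the orbit $\{u,v\}$.

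We list these groups by Lemma~\ref{lem:sphere}, and apply Lemma~\ref{lem:test} with $K=H[C]$. The required information about the links has already been computed. If $R$ is not planar, then by Lemma~\ref{lem:template}(c) the only orbit of inverted edges is that of $uv$, so there are no links away from the root.

\emph{Step 2.} A semiregular subgroup of $\Aut(G)$ acts faithfully on $T$, as an admissible group. By Lemma~\ref{lem:template}(a), $G$ regularly covers $H$ if and only if $H$ is isomorphic to a realization of the template of some admissible $\Gamma\le\Aut(T)$.

We list all these groups. If $R$ is not planar, at most one vertex carries links, and we take it as $x_0$. In all other cases $x_0$ is arbitrary. We apply Lemma~\ref{lem:test} with $K=H$.

We accept if Step 2 succeeds for some $y_0$ and some $\Gamma$. Lemma~\ref{lem:test} is applied polynomially many times, so the running time is $O^*(f)$.
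\end{proof}

\section{Hardness}\label{sec:hardness}

Fix $k\ge2$. We construct colored graphs with the colors \emph{root}, \emph{hub}, \emph{spine}, \emph{bit}, \emph{tail} and \emph{head}, and remove the colors at the end.

A \emph{$k$-pole} is a graph with $k$ pairwise non-adjacent terminals indexed by $\Z_k$. It \emph{folds to} a rooted graph $K$ if it has an automorphism $\tau$ of order $k$ such that $\langle\tau\rangle$ acts freely, $\tau$ sends terminal $i$ to terminal $i+1$, and the quotient, rooted at the orbit of terminals, is isomorphic to $K$.

We \emph{glue} $k$-poles by identifying terminals with equal indices, and rooted graphs by identifying their roots. If several $k$-poles fold to rooted graphs, then their gluing folds to the gluing of these graphs. Also, $k$ disjoint copies of $K$, with their roots as terminals, fold to $K$.

\subsection{The Gadgets}

Fix a length $\ell\ge1$. A \emph{word} is an element of $\{0,1\}^\ell$. In the next two definitions, $1\le j\le\ell$ and $i,t\in\Z_k$.

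\heading{Codes.} The \emph{code} $P(w)$ of a word $w$ contains a path $s_0s_1\dots s_\ell$ with root $s_0$. Each $s_j$ is a spine vertex and has $k$ further neighbors $b_{j,t}$, colored bit. We add the arcs
\[
b_{j,t}\to b_{j,t+w_j}.
\]
So the arcs at position $j$ are closed exactly when $w_j=0$.

\heading{Ladders.} The \emph{ladder} $F$ is a $k$-pole containing $k$ paths $s^i_0s^i_1\dots s^i_\ell$ with terminals $s^i_0$. Each $s^i_j$ is a spine vertex and has $k$ further neighbors $b^i_{j,t}$, colored bit. We add the arcs
\[
b^i_{j,t}\to b^{i+1}_{j,t}.
\]
The ladder is connected. The roots of codes and the terminals of ladders will always be identified with hubs.

\heading{Pieces of $H$.} These are rooted graphs whose root $r$ is colored root.
\begin{itemize}
\item $Q(w,w',w'')$ has one hub, adjacent to $r$. The codes $P(w)$, $P(w')$ and $P(w'')$ are attached at this hub.
\item $Y(w^0,\dots,w^{k-1})$ has hubs $h_i$, $i\in\Z_k$, all adjacent to $r$. The code $P(w^i)$ is attached at $h_i$. Two ladders are attached at $(h_0,\dots,h_{k-1})$.
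\end{itemize}

\heading{Pieces of $G$.} These are $k$-poles whose terminals $u_i$ are colored root.
\begin{itemize}
\item $A(w)$ has hubs $h_i$ and edges $u_ih_i$. A copy of $P(w)$ is attached at each hub. Two ladders are attached at $(h_0,\dots,h_{k-1})$.
\item $Z(w)$ has hubs $h_{i,j}$ and edges $u_ih_{i,j}$, for $i,j\in\Z_k$. Two ladders are attached at each row $(h_{i,0},\dots,h_{i,k-1})$. A copy of $P(w)$ is attached at each $h_{i,0}$. One ladder is attached at each column $(h_{0,j},\dots,h_{k-1,j})$ with $j\ne0$.
\end{itemize}
Each of the four pieces remains connected when its root or terminals are deleted.

\begin{lemma}\label{lem:folds}
For all words, the following hold.
\begin{enumerate}
\item[(a)] $F$ folds to $P(w)$.
\item[(b)] $A(w)$ folds to $Q(w,w',w'')$.
\item[(c)] The gluing of $k$ copies of $A(w)$ folds to $Y(w,\dots,w)$.
\item[(d)] $Z(w)$ folds to $Y(w^0,\dots,w^{k-1})$ whenever $w\in\{w^0,\dots,w^{k-1}\}$.
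\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\tau(s^i_j)=s^{i+1}_j$ and $\tau(b^i_{j,t})=b^{i+1}_{j,t-w_j}$. This maps arcs to arcs and generates a free action of order $k$. Its orbits are the fibers of the map $s^i_j\mapsto s_j$, $b^i_{j,t}\mapsto b_{j,t+iw_j}$. This map sends the arc $b^i_{j,t}\to b^{i+1}_{j,t}$ to $b_{j,t+iw_j}\to b_{j,t+iw_j+w_j}$. So the quotient is $P(w)$.

(b) Shift the terminals, the hubs and the copies of $P(w)$ cyclically. By (a), fold one ladder to $P(w')$ and the other to $P(w'')$.

(c) By (b), $A(w)$ has an automorphism $\sigma$ of order $k$ shifting the terminals. Index the copies by $t\in\Z_k$, and put $\tau(x,t)=(\sigma x,t+1)$. Every orbit of edges or non-terminal vertices meets each copy exactly once. So the quotient is $A(w)$ with its terminals identified, which is $Y(w,\dots,w)$.

(d) By (a), the ladder has an automorphism shifting its terminals. Hence a cyclic shift of the arguments of $Y$ gives an isomorphic graph, and we may assume $w=w^0$. Map $u_i$ and row $i$, with its two ladders and its code, to $u_{i+1}$ and row $i+1$. Fold the ladder of column $j\neq0$ to $P(w^j)$.
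\end{proof}

\subsection{The Reduction}

We reduce from satisfiability of formulas in which every clause has at most three literals and every literal occurs in at most two clauses. Any 3-CNF formula can be put in this form with linear growth~\cite{tovey}: replace the occurrences of each variable by distinct variables, and join them by a cycle of implications. If the resulting formula has $N$ variables and $M$ clauses, then $M\le4N$. The problem is \NP-complete. By the sparsification lemma~\cite{ipz}, it has no $2^{o(N)}$ algorithm unless ETH fails.

Let $\ell=\lceil\log(2N+1)\rceil$. Identify the $2N$ literals and one extra symbol $\#$ with distinct words. Write each clause as a triple of literals, repeating a literal if necessary.

The graph $G$ is the gluing of:
\begin{itemize}
\item one copy of $Z(a)$ and $k$ copies of $A(a)$, for each literal $a$;
\item $M$ copies of $A(\#)$.
\end{itemize}
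The graph $H$ is the gluing of:
\begin{itemize}
\item the \emph{literal piece} $Y(a,\dots,a)$, for each literal $a$;
\item the \emph{variable piece} $Y(z,\bar z,\dots,\bar z)$, for each variable $z$;
\item the \emph{clause piece} $Q(a,a',a'')$, for each clause $(a,a',a'')$;
\item $k$ \emph{spare pieces} $Q(z,\bar z,\#)$, for each variable $z$.
\end{itemize}

\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then $G$ folds to $H$. In particular, $G$ regularly covers $H$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment, and let each clause select one true literal. We use Lemma~\ref{lem:folds}. Consider a variable with true literal $a$ and false literal $\bar a$, and let $d\le2\le k$ clauses select $a$.

Fold $Z(\bar a)$ to the variable piece, and $Z(a)$ to the literal piece of $a$. Fold the $k$ copies of $A(\bar a)$ together to the literal piece of $\bar a$. Fold $d$ copies of $A(a)$ to the clause pieces that selected $a$. Fold the other $k-d$ copies to spare pieces of this variable.

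This leaves $d$ spare pieces of the variable. Summed over all variables, exactly $M$ spare pieces are left. Fold the $M$ copies of $A(\#)$ to them.
\end{proof}

For the converse, we do not need the projection to be regular.

\begin{lemma}\label{lem:codes}
Let $p:G\to H$ be a covering projection. If $P(w)$ is attached at a hub $h$ of $G$, then a copy of $P(w)$ is attached at $p(h)$.
\end{lemma}

\begin{proof}
Call a spine vertex \emph{marked} if some arc both starts and ends at bit vertices adjacent to it. All spine vertices of codes are marked. No spine vertex of a ladder is marked, since $k\ge2$. The projection maps marked vertices to marked vertices.

Let $s_1,\dots,s_\ell$ be the spine of the given code. Then $p(s_1)$ is marked and adjacent to the hub $p(h)$. So it is the first spine vertex $s'_1$ of a code $P(w')$ attached at $p(h)$. Local bijectivity gives $p(s_j)=s'_j$ for all $j$, by induction. Since $p$ is injective on the neighbors of $s_j$, an arc between them is closed exactly when its image is closed. Hence $w_j=w'_j$ for all $j$.
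\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ covers $H$, then the formula is satisfiable.
\end{lemma}

\begin{proof}
Let $p:G\to H$ be a covering projection. By the colors, $p^{-1}(r)=\{u_0,\dots,u_{k-1}\}$, so the fold is $k$. After deleting these vertices and $r$, each piece of $G$ covers one piece of $H$. The folds of the pieces covering a given piece of $H$ add up to $k$.

The pieces $Q$, $Y$, $A$ and $Z$ have $1$, $k$, $k$ and $k^2$ hubs, respectively. Counting hubs and applying Lemma~\ref{lem:codes} leaves only three possibilities:
\begin{enumerate}
\item[(i)] $Z(w)$ covers, with fold $k$, a piece $Y$ having $w$ among its arguments.
\item[(ii)] $A(w)$ covers, with fold $k$, a piece $Q$ having $w$ among its arguments.
\item[(iii)] $A(w)$ covers $Y(w,\dots,w)$ with fold one.
\end{enumerate}
In (iii), all arguments equal $w$ because each hub of $Y$ carries only one code and is the image of a hub of $A(w)$.

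The variable piece of $z$ has two different arguments. So it is covered by exactly one of $Z(z)$ and $Z(\bar z)$. Declare the corresponding literal \emph{false} and the opposite literal true.

Let $a$ be false. Then $Z(a)$ does not cover the literal piece of $a$, and by (i) no other piece $Z$ can cover it. By (iii), it is covered by all $k$ copies of $A(a)$. So no copy of $A(a)$ covers a clause piece.

By (ii), each clause piece is covered by a copy of $A(a)$ for some literal $a$ of the clause. This literal must be true.
\end{proof}

\subsection{Proof of the Lower Bounds}

\begin{proof}[Proof of Theorems~\ref{thm:fold} and~\ref{thm:main}(b)]
Both problems are in \NP. By Lemmas~\ref{lem:colors}, \ref{lem:complete} and~\ref{lem:sound}, the following are equivalent: the formula is satisfiable; $G^+$ regularly covers $H^+$; $G^+$ covers $H^+$.

\emph{Sizes.} Fix a color other than root, and let $A(w)$ have $\alpha$ vertices of this color. This number does not depend on $w$. By Lemma~\ref{lem:folds}, the pieces $Q$, $Y$ and $Z$ have $\alpha/k$, $\alpha$ and $k\alpha$ such vertices. So $G$ has $(4kN+M)\alpha$ of them, and $H$ has $(4kN+M)\alpha/k$. The root color also appears in the ratio $k$. Thus $|G^+|=k|H^+|$.

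There are $\Theta(N)$ pieces, each of size $\Theta(\log N)$. Hence $m=\Theta(N\log N)$ and $\Delta=\Theta(N)$. An algorithm running in time $O^*(2^{o(m/\log m)})$ or $O^*(2^{o(\Delta)})$ would therefore decide the formula in time $2^{o(N)}$. This proves the first part of Theorem~\ref{thm:fold}.

\emph{The case $k=2$.} A graph is series-parallel if it can be reduced to one vertex by deleting leaves, loops and parallel copies of edges, and by suppressing vertices of degree two. For $k=2$, these operations reduce a code to its root. In a ladder, each pair $b^0_{j,t},b^1_{j,t}$ with its two arcs reduces to an edge $s^0_js^1_j$. Working from $j=\ell$ downwards, the ladder then reduces to an edge between its terminals.

Consequently, $A(w)$ reduces to a path, and $Z(w)$ to two triangles joined by the edge $h_{0,1}h_{1,1}$. Both reduce further to an edge $u_0u_1$, and so does $G$. The pieces $Q$ and $Y$ reduce to their root. So $G^+$ and $H^+$ are series-parallel, and in particular planar. This proves Theorem~\ref{thm:main}(b).

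\emph{Even folds.} To obtain the fold $2q$, let $G$ and $H$ be the graphs constructed for $k=2$. Let $G'$ consist of copies $G\times\{i\}$, $i\in\Z_q$, with two opposite arcs between $(u_1,i)$ and $(u_0,i+1)$ for each $i$. Let $H'$ be $H$ with the arc $r\to r$ added. The graph $G'$ reduces to a cycle, so both graphs are series-parallel. Each color appears in the ratio $2q$.

Suppose that the formula is satisfiable, and let $\tau$ fold $G$ to $H$. The maps $(x,i)\mapsto(x,i+1)$ and $(x,i)\mapsto(\tau x,-i)$ preserve the new arcs. They generate a dihedral group of order $2q$, which acts freely with quotient $H'$.

Conversely, a covering projection $G'\to H'$ maps exactly the new arcs onto the new arc. So it restricts to a covering projection from $G\times\{0\}$ to $H$, and the formula is satisfiable by Lemma~\ref{lem:sound}. Removing the colors finishes the proof.
\end{proof}

\section{Fixed Target Graphs}\label{sec:fixed}

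Without planarity, we cannot list the semiregular subgroups of $\Aut(G)$ efficiently. Instead, we list abstract groups and build all regular covers of $H$. The following lemma is a routine use of extension theory, and we include a proof for completeness.

\begin{lemma}\label{lem:groups}
The multiplication tables of all groups of order $k$, up to isomorphism, can be listed in time $2^{O(\log^3k)}$.
\end{lemma}

\begin{proof}
There are $2^{O(\log^3k)}$ groups of order at most $k$~\cite{pyber}. Each is generated by at most $\log k$ elements, so all isomorphisms between two of them can be found in time $2^{O(\log^2k)}$. We treat the divisors of $k$ in increasing order. It suffices to produce $2^{O(\log^3k)}$ candidates that include every group $\Gamma$ of the current order, and then to discard wrong orders and duplicates. Groups of prime order are immediate.

\emph{Non-abelian simple groups.} By the classification of finite simple groups, $\Gamma$ is generated by two elements~\cite{ag}. It also embeds in $\mathrm{GL}_d(q)$ for some $d=O(\log k)$ and $q\le k$. Indeed, use permutation matrices for alternating groups and the adjoint representation for groups of Lie type~\cite{carter}; only finitely many groups remain. We try all pairs of such matrices, and abandon a pair once it generates more than $k$ elements.

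\emph{Other groups.} Let $\Lambda$ be a minimal normal subgroup of $\Gamma$, and let $\Theta=\Gamma/\Lambda$. Both are on earlier lists, and we try all pairs. If $\Lambda$ is non-abelian, its center is trivial, so $\Gamma$ embeds in $\Aut(\Lambda)\times\Theta$. This group has order $2^{O(\log^2k)}$, and we try all its subsets of size at most $\log k$ as generators.

If $\Lambda$ is abelian, it is an elementary abelian $p$-group. We try all $2^{O(\log^3k)}$ homomorphisms $\Theta\to\Aut(\Lambda)$. For each, the extensions correspond to the elements of $H^2(\Theta,\Lambda)$, which we compute by linear algebra over $\mathbb F_p$. The restriction to $H^2(\Pi,\Lambda)$, where $\Pi$ is a Sylow $p$-subgroup of $\Theta$, is injective~\cite{brown}. If $|\Pi|=p^a$, then $\Pi$ has a polycyclic presentation with $a(a+1)/2$ relators. An extension of $\Pi$ is determined by the values of these relators on lifts of the generators. Thus $|H^2(\Theta,\Lambda)|\le|\Lambda|^{a(a+1)/2}=2^{O(\log^3k)}$.
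\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We use voltage assignments~\cite{gt}. Let $H=(V,D,\iota,\lambda)$, let $\Gamma$ be a group of order $k$, and let $\alpha:D\to\Gamma$ satisfy $\alpha(\lambda d)=\alpha(d)^{-1}$. The \emph{derived graph} has vertices $V\times\Gamma$ and darts $D\times\Gamma$, with
\[
\iota(d,g)=(\iota d,g),\qquad\lambda(d,g)=(\lambda d,g\alpha(d)).
\]
Left multiplication by $\Gamma$ is semiregular on it, with quotient $H$.

Conversely, let $H=G/\Gamma$. Choose one vertex in each orbit, and let $\tilde d$ be the lift of $d$ at the chosen vertex. Define $\alpha$ by $\lambda\tilde d=\alpha(d)\,\widetilde{\lambda d}$. Then $(d,g)\mapsto g\tilde d$ gives an isomorphism from the derived graph to $G$.

We list the groups by Lemma~\ref{lem:groups}. For each, we try the at most $k^m$ maps $\alpha$ and test the derived graph for isomorphism with $G$. The construction of Lemma~\ref{lem:simple} turns this into a test on simple graphs, which takes quasipolynomial time~\cite{babai}. If $H$ is fixed, then $k^m$ is polynomial and the degrees are bounded, so each test takes polynomial time~\cite{luks}.
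\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

Theorem~\ref{thm:main} determines, under ETH, the exponent of the running time for planar inputs up to a constant factor. We have not tried to optimize this factor or the polynomial overhead.

\heading{Fixed Target Graphs.} Theorem~\ref{thm:fixed} is evidence against \NP-hardness, but it does not give a polynomial algorithm. It also gives no quasipolynomial bound for recognizing Cayley graphs of large degree.

\begin{problem}
Can \rcover{} be solved in polynomial time for every fixed $H$ and arbitrary $G$?
\end{problem}

\heading{Other Graph Classes.} The lower bounds hold for every class containing the series-parallel graphs, and Lemma~\ref{lem:count} only needs that a class has $2^{O(s)}$ connected members with $s$ edges. Our algorithm, however, also relies on the classification of spherical groups in Lemma~\ref{lem:sphere}.

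\begin{problem}
Can \rcover{} be solved in time $O^*(2^{O(m/\log m)})$ when $G$ belongs to a fixed proper minor-closed class?
\end{problem}

\end{document}
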